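\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theooo}{Theorem}
\renewcommand{\thetheooo}{\Alph{theooo}}
\newtheorem{corooo}[theooo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Thin witnesses to the incoherence of $\SL_4(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{coherent} if each of its finitely generated subgroups is finitely presented. The group $\SL_n(\Z)$ is incoherent for $n\geqslant 4$, and Stover asked whether this failure is witnessed by a Zariski-dense subgroup. Such subgroups are known to exist for $n\geqslant 5$.

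In this paper, we settle the remaining case $n=4$. We embed $(F_2\times F_2)*\Z$ as a Zariski-dense subgroup of $\SL_4(\Z)$, and we give four explicit matrices which generate a Zariski-dense subgroup that is not finitely presented. The construction also applies to some uniform lattices of $\SL_4(\R)$, and it produces witnesses that surject onto every congruence quotient of $\SL_4(\Z)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a lattice in $\SL_n(\R)$. A subgroup of $\Lambda$ is \emph{thin} if it is Zariski-dense and of infinite index (see Sarnak \cite{Sar14}). Most known constructions of finitely generated thin groups give free groups or fundamental groups of manifolds. It is natural to ask how far from these a thin group can be when $n$ is small.

\medskip

This paper is concerned with finite presentability. A group is \emph{coherent} if all its finitely generated subgroups are finitely presented (see Wise \cite{Wis20} for a survey). Following \cite{Dou,ADLM25}, we call a finitely generated subgroup that is not finitely presented a \emph{witness to incoherence}, or simply a \emph{witness}. We denote by $F_r$ the free group of rank $r$.

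\subsection{Zariski-dense witnesses}

The group $\SL_2(\Z)$ is virtually free, hence coherent. Whether $\SL_3(\Z)$ is coherent is a problem of Serre \cite[Prob.~F14]{Wal79}. For $n\geqslant 4$, the group $\SL_n(\Z)$ contains a block-diagonal copy of $F_2\times F_2$, which is incoherent, but the witnesses obtained in this way lie in a proper algebraic subgroup. Stover asked whether $\SL_n(\Z)$ contains a \emph{Zariski-dense} witness for $n\geqslant 4$ (see \cite{Dou} and \cite[\S1.2]{ADLM25}). We recall what is known.

\medskip

First, Douba \cite{Dou} found such a witness in $\SL_5(\Z)$, as a virtual fiber subgroup of a linear reflection group. Second, Tsouvalas observed that for each $n\geqslant 5$ one may take the free product of a witness in $\mathrm{SO}_{4,1}(\Z)$ with a Zariski-dense free group (see \cite[\S1.2]{ADLM25}). Third, Audibert, Douba, Lee and Marquis \cite{ADLM25} constructed one-ended Zariski-dense witnesses for each $n\geqslant 6$, again from reflection groups.

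\medskip

These methods stop at $n=5$. A reflection group in $\R^4$ acts properly on a domain of the projective $3$-space, so it is coherent by the theorem of Scott \cite{Sco73}. For the same reason, the thin $3$-manifold groups in $\SL_4(\Z)$ of \cite{ADLM25,Lee26} contain no witness. The case $n=4$ is left open in \cite[\S1.2]{ADLM25}, with or without the requirement of one-endedness. Our main theorem answers Stover's question in this case.

\begin{theooo}\label{thm:main}
Every finite index subgroup of $\SL_4(\Z)$ contains:
\begin{itemize}
\item a Zariski-dense subgroup isomorphic to $(F_2\times F_2)*\Z$;
\item a Zariski-dense subgroup which is generated by four elements and is not finitely presented.
\end{itemize}
\end{theooo}

\begin{rem}
The generators are explicit (see Appendix \ref{app:matrices}). The second subgroup has infinite-dimensional second rational homology, so it is not even of type $\mathrm{FP}_2$.
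\end{rem}

\begin{rem}
All the witnesses in this paper are free products. We do not know whether $\SL_4(\Z)$ contains a \emph{one-ended} Zariski-dense witness.
\end{rem}

\subsection{Tensor products instead of direct sums}

We form a free product by the ping-pong argument of Tits \cite{Tit72}. To adjoin an element to a given group $\Gamma$, it suffices to bound a matrix coefficient of each $\gamma\in\Gamma\smallsetminus\{1\}$ from below by a fixed multiple of $\|\gamma\|$. This kind of criterion is well known. For recent work on the linearity of free products and amalgams, we refer to Danciger--Gu\'eritaud--Kassel \cite{DGK24}, Douba--Tsouvalas \cite{DT26} and Tsouvalas \cite{Tso26}; the last paper uses such a bound over valued fields. For free products of arbitrary linear groups, these constructions enlarge the dimension, which we cannot afford here.

\medskip

For the block-diagonal copy of $F_2\times F_2$, a matrix coefficient is a sum of two terms, one from each block, and the two terms can cancel. We let $F_2\times F_2$ act on $\R^2\otimes\R^2$ instead. If the two free groups are generated by high powers, then \emph{all} the non-identity elements of the product lie, up to scale, near a fixed \emph{finite} set of non-scalar operators. The required bound then reduces to finitely many conditions of general position. The same argument works in other lattices.

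\begin{theooo}\label{thm:lattices}
Let $H_1$ and $H_2$ be Zariski-dense subgroups of $\SL_2(\R)$, and let $\Lambda$ be a Zariski-dense subgroup of $\SL_4(\R)$ that contains $H_1\otimes 1$ and $1\otimes H_2$. Then $\Lambda$ contains a Zariski-dense subgroup isomorphic to $(F_2\times F_2)*\Z$ and a Zariski-dense witness generated by four elements.

In particular, some uniform lattices of $\SL_4(\R)$ contain Zariski-dense witnesses.
\end{theooo}

\subsection{Congruence quotients and decision problems}

We say that a subgroup of $\SL_4(\Z)$ is \emph{congruence-dense} if it surjects onto $\SL_4(\Z/m\Z)$ for every $m\geqslant 2$. Finitely generated free subgroups with this property were constructed by Soifer--Venkataramana \cite{SV00}, and Gelander--Meiri \cite{GM16} built such groups from transvections. We combine the latter idea with Theorem \ref{thm:main}.

\begin{theooo}\label{thm:dense}
The group $\SL_4(\Z)$ contains a subgroup $(F_2\times F_2)*F_{54}$ whose free factor $F_{54}$ is Zariski-dense and congruence-dense. Consequently, for \emph{every} subgroup $P$ of $F_2\times F_2$, the group $P*F_{54}$ is isomorphic to a thin, congruence-dense subgroup of $\SL_4(\Z)$.
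\end{theooo}

So the classical pathologies of subgroups of $F_2\times F_2$ occur among thin groups in dimension $4$.

\begin{corooo}\label{cor:pathologies}
Among the finitely generated, thin, congruence-dense subgroups of $\SL_4(\Z)$, there exist:
\begin{enumerate}
\item a subgroup for which the membership problem in $\SL_4(\Z)$ is unsolvable;
\item a subgroup with unsolvable conjugacy problem;
\item a pair $G_1<G_2$ such that $G_2$ is finitely presented, $G_1$ is not, and the inclusion induces an isomorphism of profinite completions.
\end{enumerate}
\end{corooo}

\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes notation and collects standard facts. Section \ref{sec:pingpong} gives the ping-pong criterion. In Section \ref{sec:tensor}, we show that tensor products of suitable free groups are concentrated near finitely many operators. Sections \ref{sec:main}, \ref{sec:lattices} and \ref{sec:dense} contain the proofs of Theorems \ref{thm:main}, \ref{thm:lattices} and \ref{thm:dense} respectively, and the last of them also proves Corollary \ref{cor:pathologies}. Appendix \ref{app:matrices} lists the generators.

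\section{Preliminary}\label{sec:prelim}

\subsection{Norms and tensor products}

We give $\R^n$ the supremum norm, its dual the $\ell^1$ norm, and matrices the corresponding operator norm, which is the largest $\ell^1$ norm of a row. Every $\gamma\in\SL_n(\R)$ has an eigenvalue of modulus at least $1$, so $\|\gamma\|\geqslant 1$. For a vector $x$ and a linear form $\varphi$, we write $x\varphi$ for the operator $v\mapsto\varphi(v)x$. A \emph{transvection} is an operator $1+x\varphi$ with $x\neq0$, $\varphi\neq 0$ and $\varphi(x)=0$.

\medskip

Let $V=\R^2\otimes\R^2$. We identify $V$ with $\R^4$ by means of the basis
$$e_1\otimes e_1,\quad e_1\otimes e_2,\quad e_2\otimes e_1,\quad e_2\otimes e_2.$$
Then $\|g\otimes h\|=\|g\|\,\|h\|$ for all $2\times 2$ matrices $g$ and $h$. The kernel of the homomorphism
$$\SL_2(\R)\times\SL_2(\R)\to\SL(V),\qquad (g,h)\mapsto g\otimes h$$
is $\{\pm(1,1)\}$, so the homomorphism is injective on any torsion-free subgroup. Its image has Lie algebra
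$$\mathfrak s=(\sll_2(\R)\otimes 1)\oplus(1\otimes\sll_2(\R)).$$
It preserves the nondegenerate symmetric bilinear form $q=\omega\otimes\omega$, where $\omega$ is the determinant form of $\R^2$.

\begin{lemma}\label{lem:maximal}
The only Lie subalgebras of $\sll(V)$ containing $\mathfrak s$ are $\mathfrak s$ and $\sll(V)$. Every $\mathfrak s$-invariant bilinear form on $V$ is a multiple of $q$, and every element of $\mathfrak s$ has even rank.
\end{lemma}

\begin{proof}
The $\mathfrak s$-module $\sll(V)/\mathfrak s$ is the exterior tensor product $\sll_2(\R)\otimes\sll_2(\R)$ of two absolutely irreducible modules, so it is irreducible. This gives the first assertion. The second is Schur's lemma for the absolutely irreducible module $V$. The third holds because the elements of $\mathfrak s$ are skew-adjoint for $q$.
\end{proof}

\subsection{Zariski-dense subgroups}

Since $\SL_n$ is irreducible, a Zariski-dense subgroup of $\SL_n(\R)$ meets any finite intersection of nonempty Zariski-open subsets. We shall apply this to the following sets.

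\begin{lemma}\label{lem:generic}
Let $x\in V$ and $\varphi\in V^*$ be nonzero, and let $L$ be a non-scalar operator on $V$. Then none of the functions
$$s\mapsto\varphi(sx),\qquad s\mapsto\varphi(s^{-1}x),\qquad s\mapsto\varphi(s^{-1}Lsx)$$
vanishes identically on $\SL(V)$.
\end{lemma}

\begin{proof}
This is clear for the first two. The third equals $\mathrm{tr}\big(L\,s(x\varphi)s^{-1}\big)$. The conjugates of $x\varphi$ span a submodule of $\mathrm{End}(V)=\R\oplus\sll(V)$ that does not consist of scalars, so their span contains $\sll(V)$. Only scalar operators are orthogonal to $\sll(V)$ for the trace form.
\end{proof}

\begin{theorem}[Benoist--Labourie \cite{BL93}, Prasad \cite{Pra94}]\label{thm:loxodromic}
Every Zariski-dense subgroup of $\SL_n(\R)$ contains an element whose eigenvalues are real and have pairwise distinct moduli.
\end{theorem}

\subsection{A witness in $F_2\times F_2$}

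Let $a,b$ be a basis of $F_2$, and set
$$K=\big\langle (a,a),\,(b,1),\,(1,b)\big\rangle<F_2\times F_2.$$
The first part of the next lemma is classical (see Grunewald \cite{Gru78} and \cite[Ex.~9.22]{Wis20}). We include the short proof.

\begin{lemma}\label{lem:kernel}
The following hold:
\begin{enumerate}
\item the space $H_2(K*\Z;\Q)$ is infinite-dimensional, so $K*\Z$ is not finitely presented;
\item if each of the two factors $F_2$ is embedded in $\SL_2(\R)$, then the Zariski closure of the image of $K$ in $\SL(V)$ has Lie algebra $\mathfrak s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal closure $R$ of $b$ in $F_2$ is free on the elements $\beta_k=a^kba^{-k}$ $(k\in\Z)$, and $K=(R\times R)\rtimes\langle(a,a)\rangle$. By the K\"unneth formula, $H_2(R\times R;\Q)$ has basis $(\beta_k\otimes\beta_l)_{k,l\in\Z}$, and $(a,a)$ raises both indices by one. The space of coinvariants therefore has a basis indexed by $k-l\in\Z$. It injects into $H_2(K;\Q)$ by the Wang sequence, and $K$ is a retract of $K*\Z$. This proves (1).

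Proper algebraic subgroups of $\SL_2$ are virtually solvable, so the non-abelian free group $R$ is Zariski-dense in $\SL_2(\R)$ under any embedding. Since $K$ contains $R\times R$, we obtain (2).
\end{proof}

\section{Contracting subgroups and free products}\label{sec:pingpong}

\begin{de}
Let $X$ be a finite set of unit vectors of $V$, let $\Phi$ be a finite set of unit linear forms, and let $\varepsilon>0$. A subgroup $\Theta$ of $\SL(V)$ is \emph{$(X,\Phi,\varepsilon)$-contracting} if every $\theta\in\Theta\smallsetminus\{1\}$ can be written as
$$\theta=\mu\,(x\varphi+\Delta)\quad\text{with}\quad x\in X,\quad\varphi\in\Phi,\quad|\mu|\geqslant 1/\varepsilon,\quad\|\Delta\|\leqslant\varepsilon.$$
\end{de}

\begin{rem}\label{rem:contracting}
We need two examples.
\begin{enumerate}
\item Let $u=1+x\varphi$ be a transvection, so that $u^k=1+k\,x\varphi$. If $N\|x\|\,\|\varphi\|\geqslant1/\varepsilon$, then $\langle u^N\rangle$ is $\big(\{x/\|x\|\},\{\varphi/\|\varphi\|\},\varepsilon\big)$-contracting.

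\item Let $t\in\SL(V)$ have real eigenvalues with pairwise distinct moduli. Let $\lambda_\pm$ be the eigenvalue of $t^{\pm1}$ of largest modulus, and let $x^\pm$ and $\varphi^\pm$ be corresponding unit right and left eigenvectors. Then $|\lambda_\pm|>1$, and $\lambda_\pm^{-k}t^{\pm k}$ converges to $x^\pm\varphi^\pm/\varphi^\pm(x^\pm)$ as $k\to+\infty$. So, for any $\varepsilon>0$ and all large $N$, the group $\langle t^N\rangle$ is $\big(\{x^+,x^-\},\{\varphi^+,\varphi^-\},\varepsilon\big)$-contracting.
\end{enumerate}
\end{rem}

The following is a quantitative form of Tits' argument \cite{Tit72}.

\begin{prop}\label{prop:pingpong}
Let $0<c\leqslant1$ and $\varepsilon=c^2/6$. Let $\Gamma,\Theta_1,\dotsc,\Theta_r$ be subgroups of $\SL(V)$ such that each $\Theta_i$ is $(X_i,\Phi_i,\varepsilon)$-contracting. Assume that
\begin{equation}\label{eq:coefficient}
|\varphi(\gamma x)|\geqslant c\,\|\gamma\|
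\end{equation}
for all $\gamma\in\Gamma$, $x\in X_i$ and $\varphi\in\Phi_j$, except possibly when both $\gamma=1$ and $i=j$. Then the natural homomorphism $\Gamma*\Theta_1*\dotsm*\Theta_r\to\SL(V)$ is injective.
\end{prop}

\begin{proof}
For a unit vector $x$, let $B(x)$ be the closed ball of center $x$ and radius $c/2$. Its elements have norm between $1/2$ and $3/2$.

Let $x\in X_i$, let $\theta=\mu(x'\varphi+\Delta)$ be a non-identity element of $\Theta_j$, and let $\gamma\in\Gamma$, with $\gamma\neq1$ if $i=j$. We claim that for each $v\in B(x)$,
\begin{equation}\label{eq:step}
\theta\gamma v=\lambda v'\quad\text{for some } v'\in B(x')\text{ and }|\lambda|\geqslant3.
\end{equation}
Indeed, \eqref{eq:coefficient} gives $|\varphi(\gamma v)|\geqslant\frac c2\|\gamma\|$. So we may set
$$\lambda=\mu\,\varphi(\gamma v)\qquad\text{and}\qquad v'=x'+\frac{\Delta\gamma v}{\varphi(\gamma v)}.$$
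Then $\theta\gamma v=\lambda v'$, and
$$\|v'-x'\|\leqslant\frac{\frac32\,\varepsilon\|\gamma\|}{\frac c2\|\gamma\|}=\frac c2,\qquad|\lambda|\geqslant\frac{c}{2\varepsilon}=\frac3c\geqslant3,$$
as claimed.

\medskip

The homomorphism is injective on each factor. An element of the free product that is not conjugate into a factor is conjugate to a cyclically reduced word
$$w=\theta_k\gamma_k\dotsm\theta_1\gamma_1\qquad(k\geqslant1).$$
Here $\theta_l\in\Theta_{i_l}\smallsetminus\{1\}$, $\gamma_l\in\Gamma$, and $\gamma_l\neq1$ whenever $i_l=i_{l-1}$, with the convention $i_0=i_k$. Choose any $x\in X_{i_k}$. Applying \eqref{eq:step} $k$ times, we obtain $\|wx\|\geqslant3^k/2>\|x\|$. Thus $w$ acts non-trivially on $V$.
\end{proof}

\section{Concentrated subgroups}\label{sec:tensor}

\subsection{Definition and first properties}

\begin{de}
Let $\LL$ be a finite set of $n\times n$ matrices of norm $1$, and let $\eta>0$. A subgroup $\Gamma$ of $\SL_n(\R)$ is \emph{$\eta$-concentrated at $\LL$} if every $\gamma\in\Gamma\smallsetminus\{1\}$ can be written as
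$$\gamma=\mu\,(L+\Delta)\quad\text{with}\quad\mu\in\R\smallsetminus\{0\},\quad L\in\LL,\quad\|\Delta\|\leqslant\eta.$$
\end{de}

We do not require the elements of $\LL$ to have rank one. For a concentrated group, the inequality \eqref{eq:coefficient} can be tested on $\LL$.

\begin{lemma}\label{lem:finite}
Let $\Gamma<\SL(V)$ be $\eta$-concentrated at $\LL$. Let $x\in V$ and $\varphi\in V^*$ have norm $1$, and assume that $|\varphi(Lx)|\geqslant\kappa>\eta$ for every $L\in\LL$. Then
$$|\varphi(\gamma x)|\geqslant\frac{\kappa-\eta}{1+\eta}\,\|\gamma\|\qquad\text{for every }\gamma\in\Gamma\smallsetminus\{1\}.$$
\end{lemma}

\begin{proof}
We have $|\varphi(\gamma x)|\geqslant|\mu|(\kappa-\eta)$ and $\|\gamma\|\leqslant|\mu|(1+\eta)$.
\end{proof}

Given two finite sets $\RR_1$ and $\RR_2$ of $2\times2$ matrices of rank $1$ and norm $1$, we put
$$\LL(\RR_1,\RR_2)=\{\,p_1\otimes p_2,\ \ p_1\otimes1,\ \ 1\otimes p_2\ \mid\ p_1\in\RR_1,\ p_2\in\RR_2\,\}.$$
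These operators have norm $1$ and rank $1$ or $2$. In particular, \emph{none of them is scalar}. The next lemma is the reason for using tensor products: the relative size of the two factors plays no role in it.

\begin{lemma}\label{lem:tensor}
For $i=1,2$, let $G_i<\SL_2(\R)$ be $\eta$-concentrated at $\RR_i$. Then the group $G_1\otimes G_2=\{g\otimes h\mid g\in G_1,\ h\in G_2\}$ is $(2\eta+\eta^2)$-concentrated at $\LL(\RR_1,\RR_2)$.
\end{lemma}

\begin{proof}
If $g=\mu_1(p_1+\Delta_1)$ and $h=\mu_2(p_2+\Delta_2)$, then
\begin{align*}
g\otimes1&=\mu_1\,(p_1\otimes1+\Delta_1\otimes1),\\
1\otimes h&=\mu_2\,(1\otimes p_2+1\otimes\Delta_2),\\
g\otimes h&=\mu_1\mu_2\,(p_1\otimes p_2+\Delta_1\otimes p_2+p_1\otimes\Delta_2+\Delta_1\otimes\Delta_2).
\end{align*}
The conclusion follows from the multiplicativity of the norm.
\end{proof}

\subsection{Concentrated free subgroups of $\SL_2(\R)$}

Let $E_{ij}$ be the $2\times2$ matrix whose only nonzero entry is a $1$ in position $(i,j)$. We set $\mathcal E=\{E_{11},E_{12},E_{21},E_{22}\}$ and $\LL_0=\LL(\mathcal E,\mathcal E)$. For an integer $N\geqslant3$, let
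$$a_N=\begin{pmatrix}1&N\\0&1\end{pmatrix},\qquad b_N=\begin{pmatrix}1&0\\N&1\end{pmatrix},\qquad G_N=\langle a_N,b_N\rangle.$$
The freeness in the next lemma is classical.

\begin{lemma}\label{lem:sanov}
The group $G_N$ is free on $a_N$ and $b_N$, and it is $\frac2{N-1}$-concentrated at $\mathcal E$.
\end{lemma}

\begin{proof}
Let $w$ be a nonempty reduced word in $a_N$ and $b_N$. We claim that if $w$ begins on the left with a power of $a_N$ (resp.\ $b_N$), then each column $(y,z)^{\top}$ of $w$ satisfies $|y|\geqslant(N-1)|z|$ (resp.\ $|z|\geqslant(N-1)|y|$). This is clear for a power of one generator. If $|z|\geqslant|y|$ and $k\neq0$, then $a_N^k(y,z)^\top=(y+kNz,z)^\top$ and $|y+kNz|\geqslant(N-1)|z|$. The case of $b_N$ is symmetric, so the claim follows by induction.

The transpose of $w$ is again a reduced word, so the analogous claim holds for the rows of $w$. Hence $w$ has an entry $\mu=w_{ij}$ such that each of the three other entries has modulus at most $|\mu|/(N-1)$. In particular, $w\neq1$ and $\|\mu^{-1}w-E_{ij}\|\leqslant2/(N-1)$.
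\end{proof}

\begin{lemma}\label{lem:schottky}
Let $H$ be a Zariski-dense subgroup of $\SL_2(\R)$. There is a finite set $\RR$ of matrices of rank $1$ and norm $1$ such that, for every $\eta>0$, the group $H$ contains a free subgroup of rank $2$ which is $\eta$-concentrated at $\RR$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:loxodromic}, the group $H$ contains a hyperbolic element $a$. By Zariski density, $a$ has a conjugate $b$ in $H$ such that the set $Z\subset\mathbb{RP}^1$ of fixed points of $a$ and $b$ has four elements. Let $\RR$ be the finite set of matrices of rank $1$ and norm $1$ whose kernel and image both belong to $Z$.

For large $m$, the elements $a^m$ and $b^m$ play ping-pong on four disjoint intervals $I_z(m)\ni z$ $(z\in Z)$, which we may choose to shrink to the points $z$ as $m\to\infty$. So $\langle a^m,b^m\rangle$ is free of rank $2$, and each of its non-identity elements maps the complement of $\bigcup_zI_z(m)$ into one of the four intervals.

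Suppose that the conclusion fails for some $\eta$. Then there are non-identity elements $g_m\in\langle a^m,b^m\rangle$ such that $g_m/\|g_m\|$ stays at distance at least $\eta$ from $\RR$. Along a subsequence, $g_m/\|g_m\|$ converges to a matrix $L$ of norm $1$, and the intervals receiving the above complement under $g_m$ and $g_m^{-1}$ are $I_z(m)$ and $I_{z'}(m)$ for fixed $z,z'\in Z$. Then $L$ sends every line outside $Z$ that it does not kill onto $z$. So $L$ has rank $1$ and image $z$.

The inverse of $g_m$ is its adjugate, so $g_m^{-1}/\|g_m\|$ converges to the adjugate of $L$, whose image is $\ker L$. The same argument now gives $\ker L=z'$. Thus $L\in\RR$, a contradiction.
\end{proof}

\section{An explicit witness in $\SL_4(\Z)$}\label{sec:main}

Let
$$x=(1,1,1,-1)^\top,\qquad\varphi=(1,2,-2,1),\qquad t_N=1+N\,x\varphi.$$
Since $\varphi(x)=0$, the matrix $t_N$ is a transvection in $\SL_4(\Z)$. Note that $\|x\|=1$ and $\|\varphi\|=6$.

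\begin{lemma}\label{lem:table}
For every $L\in\LL_0$, the integer $\varphi(Lx)$ is nonzero.
\end{lemma}

\begin{proof}
Write $x=\sum A_{ik}\,e_i\otimes e_k$ and $B_{ik}=\varphi(e_i\otimes e_k)$, so that
$$A=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad B=\begin{pmatrix}1&2\\-2&1\end{pmatrix}.$$
Then
\begin{gather*}
\varphi\big((E_{ij}\otimes E_{kl})x\big)=B_{ik}A_{jl},\\
\varphi\big((E_{ij}\otimes1)x\big)=(BA^\top)_{ij},\qquad\varphi\big((1\otimes E_{kl})x\big)=(B^\top A)_{kl}.
\end{gather*}
The matrices $A$ and $B$ have no zero entry, and neither do
\[
BA^\top=\begin{pmatrix}3&-1\\-1&-3\end{pmatrix},\qquad B^\top A=\begin{pmatrix}-1&3\\3&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $N\geqslant101$ be an integer. Then:
\begin{enumerate}
\item the natural homomorphism $(G_N\times G_N)*\langle t_N\rangle\to\SL_4(\Z)$ is injective;
\item the subgroup
$$W_N=\big\langle a_N\otimes a_N,\ \ b_N\otimes1,\ \ 1\otimes b_N,\ \ t_N\big\rangle$$
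is Zariski-dense in $\SL_4(\R)$, and $H_2(W_N;\Q)$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sanov}, the group $G_N$ is free and $\frac1{50}$-concentrated at $\mathcal E$. So $\Gamma=G_N\otimes G_N$ is isomorphic to $F_2\times F_2$, and it is $\frac1{20}$-concentrated at $\LL_0$ by Lemma \ref{lem:tensor}. By Lemma \ref{lem:table}, we may apply Lemma \ref{lem:finite} to the unit vector $x$ and the unit form $\varphi/6$ with $\kappa=\frac16$. This gives the inequality \eqref{eq:coefficient} for all $\gamma\in\Gamma\smallsetminus\{1\}$, with
$$c=\frac{\frac16-\frac1{20}}{1+\frac1{20}}=\frac19.$$
Then $\varepsilon=c^2/6=1/486$. Since $6N\geqslant486$, the group $\langle t_N\rangle$ is $(\{x\},\{\varphi/6\},\varepsilon)$-contracting by Remark \ref{rem:contracting}.(1). Proposition \ref{prop:pingpong} with $r=1$ proves the first item.

\medskip

It follows that $W_N$ is isomorphic to $K*\Z$, so $H_2(W_N;\Q)$ is infinite-dimensional by Lemma \ref{lem:kernel}.(1). Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $W_N$. It contains $\mathfrak s$ by Lemma \ref{lem:kernel}.(2), and it contains $x\varphi$ because $t_N$ is unipotent with logarithm $Nx\varphi$. The operator $x\varphi$ has rank $1$, so it does not lie in $\mathfrak s$. By Lemma \ref{lem:maximal}, $\mathfrak g=\sll_4(\R)$.
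\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be a finite index subgroup of $\SL_4(\Z)$, and let $N\geqslant101$ be a multiple of the index of its normal core. Each of the matrices $a_N\otimes1$, $b_N\otimes1$, $1\otimes a_N$, $1\otimes b_N$ and $t_N$ is the $N$-th power of an element of $\SL_4(\Z)$, hence lies in $\Lambda$. By Theorem \ref{thm:explicit}, these five matrices generate a copy of $(F_2\times F_2)*\Z$, which contains the Zariski-dense witness $W_N$.
\end{proof}

\section{Other lattices}\label{sec:lattices}

A uniform lattice contains no transvection, so we now use the second example in Remark \ref{rem:contracting}.

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Let $\RR_1$ and $\RR_2$ be the sets that Lemma \ref{lem:schottky} associates to $H_1$ and $H_2$, and let $\LL=\LL(\RR_1,\RR_2)$. By Theorem \ref{thm:loxodromic}, there is $t\in\Lambda$ with real eigenvalues of pairwise distinct moduli. We use the notation $x^\pm$, $\varphi^\pm$, $\lambda_\pm$ of Remark \ref{rem:contracting}.(2).

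Conjugating $t$ by $s\in\Lambda$ replaces $x^\pm$ and $\varphi^\pm$ by multiples of $sx^\pm$ and $\varphi^\pm s^{-1}$. No element of $\LL$ is scalar. So, by Lemma \ref{lem:generic} and the Zariski density of $\Lambda$, we may assume that $q(x^+,x^+)\neq0$ and that
$$\kappa:=\min\big\{\,|\psi(Ly)|\ \mid\ L\in\LL,\ y\in\{x^+,x^-\},\ \psi\in\{\varphi^+,\varphi^-\}\,\big\}>0.$$
Note that $\kappa\leqslant1$. By Lemmas \ref{lem:schottky} and \ref{lem:tensor}, there are free subgroups $G_i<H_i$ of rank $2$ such that $\Gamma=G_1\otimes G_2$ is $\frac\kappa2$-concentrated at $\LL$. By Lemma \ref{lem:finite}, the inequality \eqref{eq:coefficient} holds with $c=\kappa/3$ for all $\gamma\in\Gamma\smallsetminus\{1\}$. Proposition \ref{prop:pingpong} then shows that for large $N$,
$$\langle\Gamma,t^N\rangle=\Gamma*\langle t^N\rangle\simeq(F_2\times F_2)*\Z.$$

\medskip

The subgroup $K*\langle t^N\rangle$ is a witness with four generators, by Lemma \ref{lem:kernel}.(1). The Lie algebra $\mathfrak g$ of its Zariski closure contains $\mathfrak s$. If $\mathfrak g=\mathfrak s$, then $t^N$ normalizes $\mathfrak s$, so it multiplies $q$ by a scalar, by Lemma \ref{lem:maximal}. This scalar is $\pm1$ because $\det t=1$. It also equals $\lambda_+^{2N}$ because $q(x^+,x^+)\neq0$. This contradicts $|\lambda_+|>1$. Hence $\mathfrak g=\sll_4(\R)$, again by Lemma \ref{lem:maximal}.

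\medskip

It remains to exhibit a uniform lattice satisfying the hypothesis. Let $k\neq\Q$ be a totally real number field with a chosen real place. Let $D$ be a quaternion algebra over $k$ that splits at this place and at no other real place. Let $E$ be a quadratic extension of $k$ that is real over the chosen place and complex over all the others. For example, one can take
$$k=\Q(\sqrt2),\qquad D=(\sqrt2,-1)_k,\qquad E=\Q(\sqrt[4]{2}).$$
The reduced norm of $D$ extends to a Hermitian form on $D\otimes_kE$. The special unitary group of this form is $\SL_4(\R)$ at the chosen place, where it acts on $D\otimes_k\R\simeq M_2(\R)$, and it is compact at the other real places.

Let $\mathcal O$ be an order of $D$. By the theorem of Borel--Harish-Chandra and Godement's compactness criterion (see \cite[Chap.~5]{Mor15}), the stabilizer $\Lambda$ of $\mathcal O\otimes_{\mathcal O_k}\mathcal O_E$ in this unitary group is a uniform lattice of $\SL_4(\R)$. The group $H$ of elements of $\mathcal O$ of reduced norm $1$ is likewise a lattice of $\SL_2(\R)$. Both are Zariski-dense by Borel's density theorem. Finally, $\Lambda$ contains the left and the right multiplications by $H$. Under an isomorphism $M_2(\R)\simeq\R^2\otimes\R^2$ of $\SL_2(\R)\times\SL_2(\R)$-modules, these become $H\otimes1$ and $1\otimes H$.
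\end{proof}

\section{Congruence-dense witnesses}\label{sec:dense}

\subsection{Transvections in general position}

A list of transvections $u_i=1+x_i\varphi_i$ $(i=1,\dotsc,r)$ is \emph{in general position} if:
\begin{itemize}
\item $\varphi_j(Lx_i)\neq0$ for all $i,j$ and all $L\in\LL_0$;
\item $\varphi_j(x_i)\neq0$ for all $i\neq j$.
\end{itemize}

\begin{lemma}\label{lem:extend}
Given two lists $(u_i)$ and $(u'_j)$ in general position, the set of $s\in\SL(V)$ such that the concatenation of $(u_i)$ and $(su'_js^{-1})$ is in general position is Zariski-open and nonempty. The same holds if the second list is replaced by one arbitrary transvection. In both cases, the first list may be empty.
\end{lemma}

\begin{proof}
Write $u'_j=1+x'_j\varphi'_j$. The conditions which depend on $s$ are
$$\varphi'_j(s^{-1}Lsx'_l)\neq0\quad\text{for } L\in\LL_0,$$
and
$$\varphi'_j(s^{-1}Lx_i)\neq0,\qquad\varphi_i(Lsx'_j)\neq0\quad\text{for } L\in\LL_0\cup\{1\}.$$
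The elements of $\LL_0$ are not scalar. Moreover $Lx_i\neq0$ and $\varphi_iL\neq0$, because the first list is in general position. So Lemma \ref{lem:generic} applies to each condition. The only remaining conditions are $\varphi'_j(x'_l)\neq0$ for $j\neq l$. They hold by assumption in the first case and are vacuous in the second.
\end{proof}

\begin{lemma}\label{lem:generators}
There is a list $u_1,\dotsc,u_{54}$ of transvections of $\SL_4(\Z)$ in general position such that:
\begin{itemize}
\item the matrices $u_1-1,\dotsc,u_{15}-1$ form a basis of $\sll_4(\R)$;
\item each of the lists $u_1,\dotsc,u_{27}$ and $u_{28},\dotsc,u_{54}$ generates $\SL_4(\Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a transvection $u\in\SL_4(\Z)$. The conjugates of $u-1$ span $\sll_4(\R)$, so the condition that $sus^{-1}-1$ lie outside a given proper subspace of $\sll_4(\R)$ is Zariski-open and nonempty. By Lemma \ref{lem:extend}, we can therefore choose successively $15$ conjugates $u_1,\dotsc,u_{15}$ of $u$ in $\SL_4(\Z)$ which are in general position and satisfy the first item. They generate a Zariski-dense subgroup $\Lambda_0$, since the Lie algebra of its Zariski closure contains each $u_i-1$.

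Next, we take the $12$ elementary transvections, which generate $\SL_4(\Z)$, and append them one at a time to the list. By Lemma \ref{lem:extend}, we can keep the list in general position by conjugating each of them by a suitable element \emph{of $\Lambda_0$}. The group generated by the resulting list $u_1,\dotsc,u_{27}$ contains $\Lambda_0$, hence all the elementary transvections. So it is $\SL_4(\Z)$.

Finally, we set $u_{27+i}=su_is^{-1}$ for $i=1,\dotsc,27$, where $s\in\SL_4(\Z)$ is given by Lemma \ref{lem:extend}.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $u_i=1+x_i\varphi_i$ be as in Lemma \ref{lem:generators}. Let $\kappa\in(0,1]$ be the minimum of the numbers
$$\frac{|\varphi_j(Lx_i)|}{\|\varphi_j\|\,\|x_i\|},$$
taken over all $L\in\LL_0$ and all $i,j$, and also over $L=1$ and $i\neq j$. By Lemmas \ref{lem:sanov} and \ref{lem:tensor}, the group $\Gamma=G_N\otimes G_N$ is $\frac\kappa2$-concentrated at $\LL_0$ for large $N$. Then \eqref{eq:coefficient} holds with $c=\kappa/3$ for the normalized $x_i$ and $\varphi_j$. This follows from Lemma \ref{lem:finite} if $\gamma\neq1$, and from the definition of $\kappa$ if $\gamma=1$ and $i\neq j$.

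Let $p\neq p'$ be two large primes. Set $v_i=u_i^p$ for $i\leqslant27$ and $v_i=u_i^{p'}$ for $i>27$. By Remark \ref{rem:contracting}.(1) and Proposition \ref{prop:pingpong},
$$\langle\Gamma,v_1,\dotsc,v_{54}\rangle=\Gamma*\langle v_1\rangle*\dotsm*\langle v_{54}\rangle\simeq(F_2\times F_2)*F_{54}.$$
The group $F=\langle v_1,\dotsc,v_{54}\rangle$ is Zariski-dense, because the logarithms of $v_1,\dotsc,v_{15}$ span $\sll_4(\R)$.

\medskip

We now show that $F$ is congruence-dense. The group $\SL_4(\Z/m\Z)$ is the product of the groups $\SL_4(\Z/\ell^d\Z)$, where $\ell^d$ runs over the exact prime power divisors of $m$. Fix such a divisor, and assume that $\ell\neq p$. Choose an integer $e$ with
$$pe\equiv1\pmod{\ell^d}\qquad\text{and}\qquad e\equiv0\pmod{m/\ell^d}.$$
For $i\leqslant27$, the matrix $v_i^e=1+pe\,(u_i-1)$ is congruent to $u_i$ modulo $\ell^d$ and to $1$ modulo $m/\ell^d$. Since $u_1,\dotsc,u_{27}$ generate $\SL_4(\Z)$, which surjects onto $\SL_4(\Z/\ell^d\Z)$, the image of $F$ contains this factor. If $\ell=p$, then the same argument applies with $p'$ and $u_{28},\dotsc,u_{54}$. So $F$ surjects onto $\SL_4(\Z/m\Z)$.

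\medskip

For any subgroup $P$ of $\Gamma$, the group $P*F$ contains $F$, so it is Zariski-dense and congruence-dense. It surjects onto $\Z$, whereas finite index subgroups of $\SL_4(\Z)$ have finite abelianization by Kazhdan's property (T). Thus $P*F$ is thin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pathologies}]
We apply Theorem \ref{thm:dense} to three known families of finitely generated subgroups $P$ of $\Gamma\simeq F_2\times F_2$.

By Mihailova \cite{Mih58}, there is such a $P$ for which the membership problem in $\Gamma$ is unsolvable. Since $(P*F)\cap\Gamma=P$, this gives (1).

By Miller \cite[Chap.~III]{Mil71}, there is such a $P$ with unsolvable conjugacy problem. Since $P$ is a retract of $P*F$, two elements of $P$ are conjugate in $P*F$ if and only if they are conjugate in $P$. This gives (2).

By Platonov--Tavgen' \cite{PT86}, there are a free group $F'$ of finite rank and a finitely generated subgroup $P<F'\times F'$ such that the inclusion induces an isomorphism of profinite completions. This $P$ is the fiber product over an infinite proper quotient of $F'$, so it is not finitely presented (see \cite{Gru78}). Embed $F'\times F'$ in $\Gamma$, and set $G_1=P*F$ and $G_2=(F'\times F')*F$. The group $G_2$ is finitely presented, and $G_1$ is not because it retracts onto $P$. For every finite group $Q$, the restriction map $\mathrm{Hom}(G_2,Q)\to\mathrm{Hom}(G_1,Q)$ is bijective, since this is so for the pair $P<F'\times F'$. This gives (3).
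\end{proof}

\appendix

\section{Generators of the witness}\label{app:matrices}

For every integer $N\geqslant101$, the following four matrices generate the group $W_N$ of Theorem \ref{thm:explicit}, which is Zariski-dense in $\SL_4(\R)$ and not finitely presented.
$$
a_N\otimes a_N=\begin{pmatrix}1&N&N&N^2\\0&1&0&N\\0&0&1&N\\0&0&0&1\end{pmatrix},\qquad
b_N\otimes1=\begin{pmatrix}1&0&0&0\\0&1&0&0\\N&0&1&0\\0&N&0&1\end{pmatrix},
$$
$$
1\otimes b_N=\begin{pmatrix}1&0&0&0\\N&1&0&0\\0&0&1&0\\0&0&N&1\end{pmatrix},\qquad
t_N=\begin{pmatrix}1+N&2N&-2N&N\\N&1+2N&-2N&N\\N&2N&1-2N&N\\-N&-2N&2N&1-N\end{pmatrix}.
$$

\begin{thebibliography}{ADLM25}

\bibitem[ADLM25]{ADLM25}
J.~Audibert, S.~Douba, G.-S.~Lee, and L.~Marquis.
\newblock Zariski-closures of linear reflection groups.
\newblock Preprint, arXiv:2504.01494.

\bibitem[BL93]{BL93}
Y.~Benoist and F.~Labourie.
\newblock Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables.
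\newblock {\em Invent. Math.}, 111:285--308, 1993.

\bibitem[DGK24]{DGK24}
J.~Danciger, F.~Gu\'eritaud, and F.~Kassel.
\newblock Combination theorems in convex projective geometry.
\newblock Preprint, 2024.

\bibitem[Dou]{Dou}
S.~Douba.
\newblock A novel witness to incoherence of $\mathrm{SL}_5(\mathbb Z)$.
\newblock Preprint.

\bibitem[DT26]{DT26}
S.~Douba and K.~Tsouvalas.
\newblock Matrix entries, unipotents, and linearity of amalgams.
\newblock Preprint, arXiv:2603.23969.

\bibitem[GM16]{GM16}
T.~Gelander and C.~Meiri.
\newblock Maximal subgroups of $\mathrm{SL}(n,\mathbb Z)$.
\newblock {\em Transform. Groups}, 21:1063--1078, 2016.

\bibitem[Gru78]{Gru78}
F.~Grunewald.
\newblock On some groups which cannot be finitely presented.
\newblock {\em J. London Math. Soc. (2)}, 17:427--436, 1978.

\bibitem[Lee26]{Lee26}
D.~H.~Lee.
\newblock Zariski dense hyperbolic 3-manifold groups in $\mathrm{SL}(4,\mathbb Z)$.
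\newblock Preprint, arXiv:2611.09051.

\bibitem[Mih58]{Mih58}
K.~A.~Mihailova.
\newblock The occurrence problem for direct products of groups.
\newblock {\em Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem[Mil71]{Mil71}
C.~F.~Miller III.
\newblock {\em On group-theoretic decision problems and their classification}, volume~68 of {\em Ann. of Math. Studies}.
\newblock Princeton University Press, 1971.

\bibitem[Mor15]{Mor15}
D.~Witte Morris.
\newblock {\em Introduction to arithmetic groups}.
\newblock Deductive Press, 2015.

\bibitem[Pra94]{Pra94}
G.~Prasad.
\newblock $\mathbb R$-regular elements in Zariski-dense subgroups.
\newblock {\em Quart. J. Math. Oxford (2)}, 45:541--545, 1994.

\bibitem[PT86]{PT86}
V.~P.~Platonov and O.~I.~Tavgen'.
\newblock On the Grothendieck problem of profinite completions of groups.
\newblock {\em Soviet Math. Dokl.}, 33:822--825, 1986.

\bibitem[Sar14]{Sar14}
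P.~Sarnak.
\newblock Notes on thin matrix groups.
\newblock In {\em Thin groups and superstrong approximation}, volume~61 of {\em MSRI Publ.} Cambridge University Press, 2014.

\bibitem[Sco73]{Sco73}
G.~P.~Scott.
\newblock Finitely generated 3-manifold groups are finitely presented.
\newblock {\em J. London Math. Soc. (2)}, 6:437--440, 1973.

\bibitem[SV00]{SV00}
G.~A.~Soifer and T.~N.~Venkataramana.
\newblock Finitely generated profinitely dense free groups in higher rank semi-simple groups.
\newblock {\em Transform. Groups}, 5:93--100, 2000.

\bibitem[Tit72]{Tit72}
J.~Tits.
\newblock Free subgroups in linear groups.
\newblock {\em J. Algebra}, 20:250--270, 1972.

\bibitem[Tso26]{Tso26}
K.~Tsouvalas.
\newblock Nonarchimedean discrete groups and quasi-isometric doubles of free groups.
\newblock Preprint, arXiv:2610.16291.

\bibitem[Wal79]{Wal79}
C.~T.~C.~Wall, editor.
\newblock {\em Homological group theory}, volume~36 of {\em London Math. Soc. Lecture Note Ser.}
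\newblock Cambridge University Press, 1979.

\bibitem[Wis20]{Wis20}
D.~T.~Wise.
\newblock An invitation to coherent groups.
\newblock In {\em What's next? The mathematical legacy of William P.~Thurston}, volume 205 of {\em Ann. of Math. Studies}. Princeton University Press, 2020.

\end{thebibliography}

\end{document}
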